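\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grp}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Elementary equivalence and the index of subgroups\\ in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a torsion-free hyperbolic group which is not a free product of cyclic groups and surface groups. We prove that $G$ has a finite index subgroup $G_0$ in which any two elementarily equivalent subgroups of finite index have the same index. When $G$ is one-ended and residually finite, $G_0$ may be chosen so that they are isomorphic. As a consequence, we determine all torsion-free hyperbolic groups which are elementarily equivalent to their finite index subgroups.
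\end{abstract}

\section{Introduction}

A finitely generated group and its subgroups of finite index look the same on a large scale, but finer invariants often tell them apart. Some invariants even recover the index, as the Euler characteristic does when it is non-zero. Lazarovich \cite{Laz} proved that, in a non-elementary hyperbolic group, the index of a finite index subgroup is always determined by its isomorphism type.

In this paper we ask whether the index is already determined by the first-order theory of the subgroup. Groups with the same first-order theory are called elementarily equivalent. We call two groups \emph{$\forall\exists$-equivalent} if they merely agree on sentences of the form $\forall\bar x\,\exists\bar y\,\theta(\bar x,\bar y)$ with $\theta$ quantifier-free. A \emph{surface group} will be the fundamental group of a closed surface with Euler characteristic $\chi<0$.

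For some groups the theory says nothing about the index. By the work of Kharlampovich--Myasnikov \cite{KM} and Sela \cite{Sela6} on Tarski's problem, a non-abelian free product of infinite cyclic groups and of surface groups with $\chi\le-2$ is \emph{elementarily free}: it has the theory of the free group of rank $2$. The same then holds for its finite index subgroups.

Guirardel, Levitt and Sklinos \cite{GLS} asked which torsion-free hyperbolic groups are elementarily equivalent to their finite index subgroups. They treated hyperbolic limit groups and cubulable groups, and showed that such a group has infinitely many pairwise inequivalent normal subgroups of finite index, unless it is a free product of cyclic groups and surface groups. Their subgroups are specially constructed, and the construction needs the edge groups of the JSJ decomposition to survive in the homology of a finite cover. This fails, for instance, when an edge group lies in a subgroup with property (T). Moreover, torsion-free hyperbolic groups which are not residually finite have recently been constructed \cite{OAI,ST}.

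Our first theorem needs no hypothesis on finite quotients, and its conclusion applies to all sufficiently deep subgroups.

\begin{thm}\label{main}
Let $G$ be a torsion-free hyperbolic group which is not a free product of cyclic groups and surface groups. There is a finite index subgroup $G_0<G$ such that any two $\forall\exists$-equivalent finite index subgroups of $G_0$ have the same index. If $G$ is not residually finite, one may take $G_0=G$.
\end{thm}

This leads to a complete answer to the question of \cite{GLS}. Let $\Pi$ be the fundamental group of the closed surface with $\chi=-1$.

\begin{cor}\label{classif}
Let $G$ be a torsion-free hyperbolic group.
\begin{enumerate}
\item If $G$ has only finitely many subgroups of finite index, or is a free product of cyclic groups and surface groups with $\chi\le-2$, or is isomorphic to $\Pi$, then its finite index subgroups fall into finitely many elementary equivalence classes. In all other cases, $G$ has infinitely many normal subgroups of finite index, no two of which are elementarily equivalent.
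\item $G$ is elementarily equivalent to all its finite index subgroups if and only if it has no proper subgroup of finite index, or is a free product of cyclic groups and surface groups with $\chi\le-2$.
\end{enumerate}
\end{cor}

In the residually finite case the theory remembers more than the index. Sela \cite{Sela7} classified torsion-free hyperbolic groups up to elementary equivalence by means of groups called prototypes (see \cite{Towers} for a detailed treatment). We use a slightly smaller class of groups, considered in \cite{GLS}, which we call \emph{strong prototypes} (Definition \ref{strong}).

\begin{thm}\label{proto}
Let $G$ be a one-ended, residually finite, torsion-free hyperbolic group which is not a surface group. There is a normal subgroup of finite index $G_0<G$ all of whose finite index subgroups are strong prototypes. Two finite index subgroups of $G_0$ are $\forall\exists$-equivalent if and only if they are isomorphic.
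\end{thm}

The closest earlier result is Theorem 7.4 of \cite{GLS}. It produces an infinite sequence of strong prototypes of finite index, under a homological assumption which is stronger than residual finiteness.

Examples show that one cannot always take $G_0=G$ in Theorem \ref{main}, and that Theorem \ref{proto} is false without residual finiteness. We also extend the theorem of \cite{GLS} to non-abelian limit groups which are not hyperbolic (Proposition \ref{limit}). Our theorems apply to virtually torsion-free hyperbolic groups by passing to a subgroup; we do not treat other hyperbolic groups with torsion.

\medskip

The paper is organized as follows. Section \ref{qm} contains the main technical tool. Given a family of periodic lines in a hyperbolic group which are far from each other, we construct a quasimorphism of small defect which grows at a definite rate along each of them.

In Section \ref{solid} we define $\forall\exists$-invariants which count strong prototypes with multiplicity. In Section \ref{rig} we apply them to the terminal groups of a cyclic hierarchy. Together with theorems of Louder--Touikan, Wise and Lazarovich, this proves Theorem \ref{main} for groups which are not residually finite. Section \ref{ex} deals with special families and examples.

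In Section \ref{fis} we prove Theorem \ref{proto} and deduce the remaining statements. By a lemma of \cite{GLS}, if a finite index subgroup is not a strong prototype, then the boundary of some surface $\Sigma'$ of its JSJ decomposition bounds a second surface, no more complicated than $\Sigma'$, in the complement of $\Sigma'$. The complexity of $\Sigma'$ is at most linear in its degree as a covering. Our quasimorphisms give a linear lower bound for the complexity of the second surface, with a slope that is arbitrarily large in deep subgroups. This replaces the arguments on homology and girth used in \cite{GLS}.

As in \cite{GLS}, the main proofs do not rely on the solution of Tarski's problem. It is used only for the free products in Corollary \ref{classif}, and in Examples \ref{ex1} and \ref{ex2}.

\section{Preliminaries}

\paragraph{Admissible groups.}
We call a group \emph{admissible} if it is torsion-free, hyperbolic, one-ended, and not a surface group. Finite index subgroups of admissible groups are admissible. Admissible groups are co-Hopfian \cite{Sela97}, so two of them which embed into each other are isomorphic. By the theorems of Grushko and Stallings, a torsion-free hyperbolic group is a free product of finitely many admissible groups, surface groups and infinite cyclic groups.

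\paragraph{The JSJ tree.}
An admissible group $G$ acts on its canonical cyclic JSJ tree $T$, with finite quotient and finitely generated vertex stabilizers. We use the following properties (see \cite{Bow}, and Sections 2 and 7 of \cite{GLS}).
\begin{itemize}
\item[(J1)] Edge stabilizers are infinite cyclic. Each edge has exactly one endpoint with cyclic stabilizer, its \emph{cyclic endpoint}.
\item[(J2)] Two distinct edges fixed by a common non-trivial element have the same cyclic endpoint.
\item[(J3)] Some of the non-cyclic vertices are \emph{surface vertices} (the maximal hanging Fuchsian vertices of \cite{Bow}). For such a vertex $v$ we have $G_v=\pi_1(\Sigma)$, with $\Sigma$ a compact surface, $\chi(\Sigma)<0$ and $\partial\Sigma\ne\emptyset$. The edges at $v$ are in equivariant bijection with the boundary components of the universal cover of $\Sigma$.
\item[(J4)] The tree $T$ and its surface vertices are constructed from $\partial G$, so they are the same for $G$ and for its finite index subgroups.
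\end{itemize}
If $G$ does not split over $\Z$, then $T$ is a single non-surface vertex.

\paragraph{Preretractions.}
Let $A$ be admissible and let $K$ be a group. Two homomorphisms $f,f':A\to K$ are \emph{related}, written $f\sim f'$, if for each non-surface vertex $w$ of the JSJ tree of $A$ their restrictions to $A_w$ differ by a conjugation in $K$. It suffices to check this for one vertex in each orbit. This is an equivalence relation, preserved by postcomposition. It is a variant of a relation used by Perin \cite{Perin}.

\begin{dfn}[Strong prototype]\label{strong}
A \emph{weak preretraction} of an admissible group $A$ is an endomorphism related to the identity \cite[Definition 4.6]{GLS}. We call $A$ a \emph{strong prototype} if all its weak preretractions are injective.
\end{dfn}

If $\pi_1(\Sigma)$ is a subgroup of $H$, a homomorphism $p:\pi_1(\Sigma)\to H$ is \emph{boundary-preserving} if, on the fundamental group of each boundary component, it agrees with conjugation by some element of $H$. A \emph{family of pinched curves} for $p$ is a set of disjoint, pairwise non-parallel, two-sided simple closed curves on $\Sigma$ which are not null-homotopic and are killed by $p$.

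\begin{prop}[\cite{GLS,Perin}]\label{known}
Let $H$ be admissible, with JSJ tree $T$.
\begin{enumerate}
\item An endomorphism of $H$ which maps every vertex stabilizer and every edge stabilizer isomorphically onto a conjugate of itself is an automorphism.
\item Let $v$ be a surface vertex, and let $p:H_v=\pi_1(\Sigma)\to H$ be a boundary-preserving map which is not an isomorphism onto a conjugate of $H_v$. Cut $\Sigma$ along a maximal family of pinched curves. For each resulting component $S$, the group $p(\pi_1(S))$ preserves a connected component of $T\setminus Hv$.
\end{enumerate}
\end{prop}

The first assertion is \cite[Proposition 4.2]{GLS}, after \cite[Proposition 6.1]{Perin}. The second is \cite[Lemma 3.3]{GLS}, applied to the tree obtained by collapsing all edges with no endpoint in the orbit $Hv$. The vertices of that tree outside $Hv$ correspond to the components of $T\setminus Hv$.

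\paragraph{The shortening argument.}
Every element $\sigma$ of the modular group $\mathrm{Mod}(A)<\mathrm{Aut}(A)$ of an admissible group acts as a conjugation on each non-surface vertex stabilizer. Thus $f\circ\sigma\sim f$ for every $f:A\to K$.

\begin{thm}[Rips--Sela \cite{RS}, Sela \cite{Sela7}; see {\cite[Section 4]{Perin}}]\label{short}
Let $A$ be admissible and let $K$ be torsion-free hyperbolic.
\begin{enumerate}
\item There are finitely many embeddings $A\to K$, up to conjugation in $K$ and precomposition by $\mathrm{Mod}(A)$.
\item There is a finite set $F\subset A\setminus\{1\}$ such that, for every non-injective $f:A\to K$, some $f\circ\sigma$ with $\sigma\in\mathrm{Mod}(A)$ kills an element of $F$.
\end{enumerate}
\end{thm}

\paragraph{Hierarchies.}
An admissible group is \emph{rigid} if it does not split over $\Z$. This is equivalent to the absence of local cut points in its boundary \cite{Bow}, so it passes to finite index subgroups.

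A \emph{hierarchy} for a torsion-free hyperbolic group $G$ is obtained by writing $G$ as the fundamental group of a finite graph of groups with trivial or infinite cyclic edge groups, doing the same with the vertex groups, and so on. We require that the process stop after finitely many steps, with all terminal groups trivial or rigid. The non-trivial terminal groups, listed with multiplicity, are the \emph{rigid pieces} of the hierarchy. Cyclic subgroups are quasiconvex, so all groups in a hierarchy are quasiconvex, hence hyperbolic.

\begin{thm}\label{hier}
Let $G$ be a torsion-free hyperbolic group.
\begin{enumerate}
\item {\rm(Louder--Touikan \cite[Corollary 2.7]{LT}; see also \cite{Hill})} $G$ has a hierarchy.
\item {\rm(Wise \cite[Theorem 13.3]{Wise})} If $G$ has a hierarchy with no rigid piece, it is virtually special, hence residually finite \cite{HW}.
\end{enumerate}
\end{thm}

The result of \cite{LT} is that iterating Grushko and JSJ decompositions terminates. Any terminal group which is free or a surface group may be split further, down to trivial groups.

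\paragraph{Volume.}
By \cite[Theorem A]{Laz}, isomorphic finite index subgroups of a non-elementary hyperbolic group have the same index. Choose a representative $A_0$ in each abstract commensurability class of admissible groups. If $A$ is in the class of $A_0$, take a finite index subgroup $M<A$ and an embedding $\iota:M\to A_0$ with finite index image, and set
\[\vol(A)=[A_0:\iota(M)]\,/\,[A:M].\]
The ratio is unchanged when $M$ is replaced by a finite index subgroup, and for a given $M$ it does not depend on $\iota$ by Lazarovich's theorem. So $\vol(A)$ is a positive isomorphism invariant, and $\vol(A')=[A:A']\vol(A)$ if $A'<A$ has finite index.

If $H<G$ has finite index and $J<G$ is any subgroup, counting points in the orbits of $J$ on $H\backslash G$ gives
\begin{equation}\label{sum}
\sum_{g\in H\backslash G/J}[J:J\cap g^{-1}Hg]=[G:H].
\end{equation}
We shall use this to add up volumes of vertex groups. This device is due to Sykiotis \cite{Syk}; it appears together with the above definition of volume in \cite[Section 2]{GuLa}.

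\paragraph{Quasimorphisms.}
A map $\phi$ from a group $B$ to $\R$ is a quasimorphism of defect at most $\eps$ if $|\phi(xy)-\phi(x)-\phi(y)|\le\eps$ for all $x,y$. It is homogeneous if $\phi(x^n)=n\phi(x)$ for all $n\in\Z$. The homogenization $x\mapsto\lim\phi(x^n)/n$ is homogeneous and $\eps$-close to $\phi$, so its defect is at most $4\eps$.

A homogeneous quasimorphism of defect at most $\eps$ is invariant under conjugation, hence bounded by $\eps$ on commutators. Therefore, if $x_1\cdots x_m$ is a product of $g$ commutators in $B$, then
\begin{equation}\label{comm}
\phi(x_1)+\dots+\phi(x_m)\le(2g+m)\eps.
\end{equation}

\section{Quasimorphisms along separated lines}\label{qm}

Let $G$ be a torsion-free hyperbolic group, and let $z_1,\dots,z_b$ be non-trivial elements. Fix a finite generating set containing them. Let $X$ be the Cayley graph and $d$ the word metric.

\begin{dfn}[Lines]
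A \emph{line} is a pair $\ell=(i,g\grp{z_i})$ with $1\le i\le b$ and $g\in G$. The group $G$ acts on lines by left multiplication, and distances to a line are distances to the coset. A set of lines is \emph{$D$-separated} if any two distinct members are at distance greater than $D$.
\end{dfn}

\begin{prop}\label{tube}
For every $\eps>0$ there exists $D$ with the following property. If $B<G$ is a subgroup and $\mathcal L$ is a $B$-invariant $D$-separated set of lines, there is a homogeneous quasimorphism $\phi:B\to\R$ of defect at most $\eps$ such that
\[\phi(gz_i^ng^{-1})\ge n/2\]
whenever $(i,g\grp{z_i})\in\mathcal L$, $n\ge1$, and $gz_i^ng^{-1}\in B$.
\end{prop}

It is essential that $D$ does not depend on $B$ or $\mathcal L$. The construction is a discrete version of the integration of $1$-forms along geodesics \cite{BG}. The idea of using a form supported in a wide tube to bound commutator length comes from Calegari's work on hyperbolic manifolds \cite{Cal}. In place of geodesics we use Mineyev's bicombing.

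\begin{thm}[{\cite[Theorem 10]{Min}}]\label{mineyev}
There are a constant $\Delta$ and a $G$-equivariant map $q$ from $G\times G$ to finitely supported rational $1$-chains in $X$ such that, for all $x,y,z\in G$,
\[\partial q(x,y)=y-x,\qquad q(y,x)=-q(x,y),\qquad \|q(x,y)+q(y,z)+q(z,x)\|_1\le\Delta.\]
\end{thm}

Since $X$ has finitely many orbits of edges, we may also assume $\|q(x,y)-[x,y]\|_1\le\Delta$ for every edge $[x,y]$.

\begin{proof}[Proof of Proposition \ref{tube}]
We first fix constants depending only on $G$, its generating set and the $z_i$. Take a finite presentation with relators of length at most $L$, where $L\ge1$. By the linear isoperimetric inequality, there is $\kappa$ such that every closed edge path of length $k$ is, as a $1$-chain, a sum of at most $\kappa k$ relator loops. Cyclic subgroups are undistorted, so there is $\lambda$ with $|n|\le\lambda\, d(1,z_i^n)$ for all $n$ and $i$. The formula
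\[t_i(x)=\inf_{n\in\Z}\bigl(n+\lambda\, d(z_i^n,x)\bigr)\]
defines a real number, since each term is at least $-\lambda\, d(1,x)$. The function $t_i:G\to\R$ is $\lambda$-Lipschitz and satisfies $t_i(z_ix)=t_i(x)+1$.

Choose $r>0$ so large that the numbers $\eta=\kappa\lambda L^2/r$ and $\delta=\eta\Delta$ satisfy $4\delta\le\min(\eps,1)$. Set $D=2r+L$, and let $B,\mathcal L$ be as in the statement.

For $\ell=(i,g\grp{z_i})$ and $x,y\in G$, define
\[\theta_\ell(x,y)=t_i(g^{-1}y)-t_i(g^{-1}x),\qquad \psi_\ell(x)=\max\bigl(0,\,1-d(x,\ell)/r\bigr).\]
Note that $\theta_\ell$ does not depend on the choice of $g$ in its coset. For an oriented edge $[x,y]$ of $X$, set
\[\omega([x,y])=\sum_{\ell\in\mathcal L}\frac{\psi_\ell(x)+\psi_\ell(y)}2\,\theta_\ell(x,y).\]
By separation, a set of diameter at most $L$ meets the support of at most one $\psi_\ell$. So the sum has at most one non-zero term, and $\omega$ is a $B$-invariant $1$-cochain. If $(i,g\grp{z_i})\in\mathcal L$, then
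\begin{equation}\label{one}
\omega([gz_i^k,gz_i^{k+1}])=1\qquad\text{for all }k\in\Z.
\end{equation}

We claim that
\begin{equation}\label{cycle}
|\omega(\zeta)|\le\eta\|\zeta\|_1\qquad\text{for every finitely supported real $1$-cycle }\zeta.
\end{equation}
Consider first a relator loop $x_0,x_1,\dots,x_k=x_0$. If $\omega$ does not vanish on it, exactly one line $\ell$ contributes. Since $\sum_j\theta_\ell(x_j,x_{j+1})=0$, the value of $\omega$ on the loop is
\[\sum_{j=0}^{k-1}\Bigl(\frac{\psi_\ell(x_j)+\psi_\ell(x_{j+1})}2-\psi_\ell(x_0)\Bigr)\theta_\ell(x_j,x_{j+1}).\]
Its absolute value is at most $L\cdot(L/r)\cdot\lambda$. Hence $|\omega|\le\eta k$ on any closed edge path of length $k$. Now let $\zeta$ be a cycle, and orient the edges of its support so that all coefficients are positive. The support contains a directed circuit. Subtracting the largest multiple of this circuit that leaves the coefficients non-negative, and iterating, we write $\zeta=\sum\mu_j\gamma_j$, where the $\gamma_j$ are closed edge paths, $\mu_j>0$, and $\sum\mu_j\,\mathrm{length}(\gamma_j)=\|\zeta\|_1$. This proves \eqref{cycle}.

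Let $a(x,y)=\omega(q(x,y))$. This function is $B$-invariant and antisymmetric. By \eqref{cycle} and Theorem \ref{mineyev},
\begin{equation}\label{tri}
|a(x,y)+a(y,z)-a(x,z)|\le\delta
\end{equation}
for all $x,y,z$, and $|a(x,y)-\omega([x,y])|\le\delta$ for every edge $[x,y]$. With \eqref{one}, this gives
\begin{equation}\label{grow}
a(g,gz_i^n)\ge n(1-2\delta)\ge n/2\qquad\text{if }(i,g\grp{z_i})\in\mathcal L\text{ and }n\ge1.
\end{equation}

For $x\in G$ and $\beta\in B$, let $\phi_x(\beta)=a(x,\beta x)$. By \eqref{tri} and invariance, $\phi_x$ is a quasimorphism of defect at most $\delta$. Since $a(x,y)+a(\beta y,\beta x)=0$, two applications of \eqref{tri} give $|\phi_x-\phi_y|\le2\delta$. So all the $\phi_x$ have the same homogenization $\phi$, whose defect is at most $4\delta\le\eps$. For $\beta=gz_i^ng^{-1}$ as in the statement, we take $x=g$ and deduce from \eqref{grow} that
\[\phi(\beta)=\lim_{k\to\infty}\frac{a(g,gz_i^{nk})}k\ge\frac n2.\qedhere\]
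\end{proof}

\section{Solid embeddings and elementary equivalence}\label{solid}

Proposition 5.1 of \cite{GLS} shows that a prototype which is a one-ended free factor of a torsion-free hyperbolic group $K$ embeds into any torsion-free hyperbolic group elementarily equivalent to $K$. We refine this argument, which goes back to Sela and Perin, so as to keep track of multiplicities. The word ``solid'' is borrowed from Sela, who uses it for a similar notion.

\begin{dfn}[Solid embedding]
Let $A$ be admissible. A homomorphism $f:A\to K$ is \emph{solid} if every homomorphism related to $f$ is injective. We denote by $s(A,K)$ the number of $\sim$-classes of solid homomorphisms $A\to K$.
\end{dfn}

When $K$ is torsion-free hyperbolic, $s(A,K)$ is finite by Theorem \ref{short}(1). If $A$ is a strong prototype, the identity is solid, so $s(A,A)\ge1$. If $A$ is rigid, it is a strong prototype, and $s(A,K)$ is the number of conjugacy classes of embeddings $A\to K$.

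\begin{prop}\label{inv}
If $K$ and $K'$ are $\forall\exists$-equivalent torsion-free hyperbolic groups, then $s(A,K)=s(A,K')$ for every admissible $A$.
\end{prop}

\begin{proof}
Let $F$ be the union of the finite sets given by Theorem \ref{short}(2) for $K$ and for $K'$. A homomorphism $f$ from $A$ to either group is solid if and only if no $f'\sim f$ kills an element of $F$.

Using a finite presentation of $A$, we view a homomorphism as a tuple satisfying finitely many equations. The relation $f\sim f'$ is given by an existential formula, because there are finitely many orbits of vertices and their stabilizers are finitely generated. For $k\ge1$, consider the sentence
\[\exists f_1,\dots,f_k\ \Bigl(\bigwedge_{i<j}f_i\not\sim f_j\ \wedge\ \forall f'\ \bigwedge_i\bigl(f'\sim f_i\Rightarrow 1\notin f'(F)\bigr)\Bigr),\]
where the variables range over homomorphisms defined on $A$. Its negation is equivalent to a $\forall\exists$-sentence. It holds in $K$ if and only if $s(A,K)\ge k$, and likewise for $K'$.
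\end{proof}

\begin{lem}\label{free}
If $A$ is admissible and $K=K_1*\dots*K_n$, then $s(A,K)=\sum_i s(A,K_i)$. Factors which are cyclic or surface groups contribute $0$.
\end{lem}

\begin{proof}
Let $\rho_i:K\to K_i$ be the retraction killing the other factors. Let $f:A\to K_i$ be solid, and let $f':A\to K$ be related to $f$ in $K$. Then $\rho_i\circ f'$ is related to $f$ in $K_i$, so it is injective. In particular $f'$ is injective, and $f$ is solid as a map to $K$. If moreover $f'$ takes values in some $K_j$, then $j=i$, and $f'=\rho_i\circ f'$ is related to $f$ in $K_i$. Thus the solid classes of the factors give pairwise distinct solid classes of $K$.

Every solid class of $K$ arises in this way, since a one-ended subgroup of $K$ is conjugate into a factor. The last assertion holds because admissible groups do not embed into cyclic groups or surface groups.
\end{proof}

\begin{lem}\label{lists}
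Let $A_1,\dots,A_m$ and $A'_1,\dots,A'_n$ be strong prototypes. If
\[\sum_i s(A,A_i)=\sum_j s(A,A'_j)\]
for every group $A$ in either list, then the two lists agree up to order and isomorphism.
\end{lem}

\begin{proof}
All terms are finite, so we may cancel isomorphic pairs and assume that no $A_i$ is isomorphic to an $A'_j$. We must show that both lists are then empty. By the co-Hopf property, embeddability is a partial order on the isomorphism classes which occur. If there is any, let $A$ be maximal, say in the first list. It embeds into no $A'_j$, so the right-hand side is $0$. The left-hand side is at least $s(A,A)\ge1$, a contradiction.
\end{proof}

The three results above combine to give the following. For full elementary equivalence, it also follows from the invariance of the core \cite{Sela7,Towers}.

\begin{cor}\label{factors}
Let $K=A_1*\dots*A_m*B$ and $K'=A'_1*\dots*A'_n*B'$, where the $A_i$ and $A'_j$ are strong prototypes, and $B,B'$ are (possibly trivial) free products of finitely many infinite cyclic groups and surface groups. If $K$ and $K'$ are $\forall\exists$-equivalent, the lists $(A_i)$ and $(A'_j)$ agree up to order and isomorphism.\qed
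\end{cor}

\section{Rigid subgroups}\label{rig}

Let $G$ be a torsion-free hyperbolic group. Choose a hierarchy for $G$, with rigid pieces $R_1,\dots,R_m$, and set
\[V(G)=\vol(R_1)+\dots+\vol(R_m).\]

\begin{prop}\label{volume}
\begin{enumerate}
\item The list of rigid pieces, up to order and isomorphism, depends only on the $\forall\exists$-theory of $G$. In particular, so does $V(G)$.
\item $V(H)=[G:H]\,V(G)$ if $H<G$ has finite index.
\item $V(G)>0$ if and only if $G$ has a rigid subgroup.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be rigid, and let a group $K$ act on a tree with trivial or infinite cyclic edge stabilizers. The image of an embedding $A\to K$ fixes a vertex, because $A$ has no free or cyclic splitting. This vertex is unique since $A$ is not cyclic. Counting conjugacy classes of embeddings, we get $s(A,K)=\sum_u s(A,K_u)$, where $u$ runs over representatives of the orbits of vertices. By induction along the hierarchy,
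\begin{equation}\label{pieces}
s(A,G)=\sum_i s(A,R_i)\qquad\text{for every rigid }A.
\end{equation}
Assertion (1) follows from \eqref{pieces}, Proposition \ref{inv} and Lemma \ref{lists}. It includes the fact that $V(G)$ does not depend on the hierarchy. Assertion (3) also follows from \eqref{pieces}, since $s(A,G)\ge1$ when $A$ is a rigid subgroup.

We prove (2) by induction on the height of the hierarchy. It is clear if $G$ is trivial or rigid. Otherwise, let $J_1,\dots,J_k$ be the vertex groups of the first splitting. The action of $H$ on the Bass--Serre tree gives a splitting of $H$ with trivial or cyclic edge groups. Its vertex groups are isomorphic to the groups $J_j\cap g^{-1}Hg$, for $g\in H\backslash G/J_j$. By induction and \eqref{sum},
\[V(H)=\sum_j\sum_g V(J_j\cap g^{-1}Hg)=\sum_j[G:H]\,V(J_j)=[G:H]\,V(G).\qedhere\]
\end{proof}

\begin{cor}\label{nonrf}
If a torsion-free hyperbolic group $G$ has a rigid subgroup, any two $\forall\exists$-equivalent finite index subgroups of $G$ have the same index. This applies whenever $G$ is not virtually special, and in particular when $G$ is not residually finite.
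\end{cor}

\begin{proof}
The index of $H$ is $V(H)/V(G)$. The second sentence is Theorem \ref{hier}(2).
\end{proof}

\section{Special families and examples}\label{ex}

We first consider two families outside the scope of Theorem \ref{main}, where counting conjugacy classes is enough.

\begin{prop}\label{Pi}
Let $G=\Pi*B$, with $B$ a free product of finitely many infinite cyclic groups and surface groups. If $B$ is trivial, $G$ is elementarily equivalent to none of its proper finite index subgroups. Otherwise, $G$ has infinitely many normal subgroups of finite index, no two of which are elementarily equivalent.
\end{prop}

\begin{proof}
Let $\nu(K)$ be the number of conjugacy classes of non-trivial elements of $K$ whose square is a commutator. When finite, it is determined by the theory of $K$. Suppose that $K$ is a free product of infinite cyclic groups and surface groups, with exactly $k$ factors isomorphic to $\Pi$. We claim that $\nu(K)=k\,\nu(\Pi)$, with $1\le\nu(\Pi)\le2$.

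Write $\Pi=\grp{a,b,c\mid[a,b]=c^2}$. The elements to be counted are the non-trivial elements $f(c)$, for $f:\Pi\to K$. The image $J$ of such an $f$ is not residually free, because any map from $\Pi$ to a free group has cyclic image \cite{Lyn} and therefore kills $c$. By Kurosh's theorem, $J$ is a free product of a free group and finite index subgroups of conjugates of surface factors of $K$. If all these surfaces had $\chi\le-2$, then $J$ would be a limit group, hence residually free. So $J$ has a free factor conjugate to one of the $k$ copies of $\Pi$. The composition of $f$ with the projection onto this factor is onto, hence injective since $\Pi$ is Hopfian. It follows that $J$ equals this factor and $f$ is an isomorphism onto it.

Automorphisms of $\Pi$ are induced by homeomorphisms, and $c$ represents the only isotopy class of simple closed curves with orientable complement (see \cite{BC}). So they send $c$ to a conjugate of $c^{\pm1}$, and the claim follows.

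Proper finite index subgroups of $\Pi$ have $\nu=0$. If $B$ is non-trivial, it maps onto $\Z/n\Z$ for all $n$. The kernel of the induced map $G\to\Z/n\Z$ killing $\Pi$ has at least $n$ factors isomorphic to $\Pi$, so $\nu$ takes infinitely many values on these kernels.
\end{proof}

\begin{prop}\label{limit}
A non-abelian limit group $G$ which is not hyperbolic has infinitely many normal subgroups of finite index, no two of which are elementarily equivalent.
\end{prop}

\begin{proof}
We use standard facts on limit groups \cite{Sela1}. The centralizer of a non-trivial element is a finitely generated free abelian group, and is malnormal. The number $\alpha(K)$ of conjugacy classes of non-cyclic such centralizers in a limit group $K$ is finite, and it is positive if $K$ is not hyperbolic.

An element $x\ne1$ has non-cyclic centralizer if and only if it commutes with elements $y,z$ such that none of $y,z,yz$ is a square. Two non-trivial elements have conjugate centralizers if and only if one commutes with a conjugate of the other. So elementarily equivalent limit groups have the same $\alpha$.

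Let $A<G$ be a non-cyclic centralizer of a non-trivial element. The group $G$ maps onto a non-abelian free group, hence onto the symmetric group $\mathfrak S_n$; let $H_n$ be the kernel. By malnormality, the groups $H_n\cap gAg^{-1}$, for $g\in H_n\backslash G/A$, are pairwise non-conjugate centralizers in $H_n$. Their number is the index of the abelian image of $A$ in $\mathfrak S_n$, which is at least $n$ for $n\ge5$. Thus $\alpha(H_n)$ is unbounded.
\end{proof}

The next two examples use the \emph{core} of a torsion-free hyperbolic group, through the following facts \cite{Sela7,Towers}.
\begin{itemize}
\item[(C1)] Two non-abelian torsion-free hyperbolic groups are elementarily equivalent exactly when they have isomorphic cores. Free groups have trivial core, and the core of a free product is the free product of the cores.
\item[(C2)] Let $K$ be obtained by attaching the boundary components of a surface $\Sigma$ with $\chi(\Sigma)\le-2$, along essential loops, to disjoint connected spaces with fundamental groups $B_1,\dots,B_m$. If there is a non-injective boundary-preserving map $\pi_1(\Sigma)\to K$ with non-abelian image, then $K$ has the same core as $B_1*\dots*B_m$.
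\end{itemize}

\begin{example}[Passing to $G_0$ is necessary]\label{ex1}
Glue three once-punctured orientable surfaces of genus $2$ along their boundary. The fundamental group $P$ is admissible and elementarily free (see the proof of \cite[Corollary 6.4]{GLS}). For every $n$, the group $G=P*\Z$ has a subgroup of index $n$ which is the free product of $\Z$ and $n$ copies of $P$. By (C1), all these subgroups are elementarily free.
\end{example}

\begin{example}[The theory may record only the index]\label{ex2}
By the recent preprints \cite{OAI,ST}, combined with \cite{KW}, there is a non-trivial torsion-free hyperbolic group $R$ with no proper subgroup of finite index. This is the only place where we use these preprints. Passing to a free factor, we may take $R$ one-ended. It is perfect, so a given $c\ne1$ in $R$ is a product of $k$ commutators for some $k\ge1$.

Let $G$ be obtained from $R$ by attaching two once-punctured orientable surfaces of genus $k+1$ along $c$. It is torsion-free, and hyperbolic by \cite{BF}. It is one-ended, because $R$ is one-ended and the fundamental group of a surface has no free splitting relative to its boundary. Killing $R$ gives a free product $\bar G$ of two surface groups. Since $\bar G$ is residually finite, the kernel of $G\to\bar G$ is the intersection of all finite index subgroups of $G$.

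A subgroup $H$ of index $n$ is built from $n$ copies of $R$ and from covers of the two surfaces. A cover of degree $j$ has $j$ boundary components and genus $jk+1$. Each boundary generator is a product of $k$ commutators in a conjugate of a copy of $R$. So we get a map as in (C2) by fixing the boundary generators, sending $jk$ handles to these commutators, and killing the last handle. Removing the surfaces one at a time, we find that $H$ has the same core as the free product of $n$ copies of $R$. By (C1) and Corollary \ref{nonrf}, \emph{two finite index subgroups of $G$ are elementarily equivalent if and only if they have the same index.}

Now let $G_0<G$ be any subgroup of finite index. Its image in $\bar G$ is a free product of a free group and $m\ge2$ surface groups. Map this image to $\Z/2\Z$, non-trivially on all surface factors or on all but one. The two kernels have $m$ and $m+1$ surface factors respectively. Their preimages have index $2$ in $G_0$ and are elementarily equivalent. They are not isomorphic, since their largest residually finite quotients are not. So Theorem \ref{proto} fails for $G$.
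\end{example}

\section{Finite index subgroups}\label{fis}

We begin by deriving Theorem \ref{main} and Corollary \ref{classif} from Theorem \ref{proto}.

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{nonrf}, we may assume that $G$ is residually finite. Write $G=A_1*\dots*A_m*B$, where the $A_i$ are admissible, $m\ge1$, and $B$ is a free product of cyclic groups and surface groups. Theorem \ref{proto} provides a normal subgroup of finite index $N_i<A_i$ whose finite index subgroups are strong prototypes. Let $G_0$ be the kernel of the natural map $G\to\prod_iA_i/N_i$.

Let $H<G_0$ have finite index. By Kurosh's theorem, $H$ is a free product of cyclic groups, surface groups, and one copy of $A_i\cap g^{-1}Hg$ for each $i$ and each $g\in H\backslash G/A_i$. The group $A_i\cap g^{-1}Hg$ has finite index in $A_i\cap G_0=N_i$, so it is a strong prototype. By \eqref{sum}, the volumes of these prototypes add up to
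\[[G:H]\,\bigl(\vol(A_1)+\dots+\vol(A_m)\bigr).\]
By Corollary \ref{factors}, this number is the same for two $\forall\exists$-equivalent finite index subgroups of $G_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classif}]
If $G$ is a free product of cyclic groups and surface groups with $\chi\le-2$, then either it is cyclic or all its finite index subgroups are elementarily free. Proper finite index subgroups of $\Pi$ are elementarily free. This proves the first sentence of (1) and the ``if'' part of (2).

Suppose that $G$ is in none of the three cases listed in (1). If it is a free product of cyclic groups and surface groups, Proposition \ref{Pi} applies. If not, let $G_0$ be given by Theorem \ref{main}. Being finitely generated with infinitely many finite index subgroups, $G$ has normal subgroups of arbitrarily large finite index contained in $G_0$. Those with distinct indices are not elementarily equivalent. This proves (1).

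Finally, suppose that $G$ has a proper subgroup of finite index and is elementarily equivalent to all such subgroups. It is residually finite by Corollary \ref{nonrf}, so it has infinitely many subgroups of finite index. It is not $\Pi$ by Proposition \ref{Pi}. By (1), it is a free product of the required form.
\end{proof}

It remains to prove Theorem \ref{proto}. Let $G$ be admissible and residually finite, with JSJ tree $T$. The orientation character of a surface vertex group is trivial on incident edge groups, so it extends to a homomorphism $G\to\Z/2\Z$. As in \cite{GLS}, we replace $G$ by the intersection of its subgroups of index at most $2$. By (J4), we may thus assume that \emph{all surfaces are orientable}.

Fix a surface vertex $v$, write $Q=G_v=\pi_1(\Sigma)$, and orient $\Sigma$. Let $e_1,\dots,e_b$ represent the $Q$-orbits of edges at $v$. Let $c_i$ be the generator of $G_{e_i}$ given by the boundary orientation. Let $z_i$ be the generator of the stabilizer of the cyclic endpoint of $e_i$ such that $c_i$ is a positive power of $z_i$. We use these elements $z_i$ to define lines, as in Section \ref{qm}.

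An edge $e$ with an endpoint in $Gv$ may be written $e=ge_i$. By (J1), the index $i$ and the coset $g\grp{c_i}$ are determined by $e$. We may therefore associate to $e$ the line
\[\ell(e)=(i,g\grp{z_i}),\]
and this assignment is $G$-equivariant.

If $H<G$ has finite index and $U$ is a component of $T\setminus Hv$, a \emph{frontier edge} of $U$ is an edge with its interior in $U$ and an endpoint in $Hv$. We denote by $\mathcal L_U$ the set of lines $\ell(e)$, for $e$ a frontier edge of $U$. Distinct frontier edges may give the same line.

The theorem follows from two lemmas.

\begin{lem}\label{sep}
For every $D$ there is a normal subgroup of finite index $N<G$ such that, for every finite index subgroup $H<N$ and every component $U$ of $T\setminus Hv$, the set $\mathcal L_U$ is $D$-separated.
\end{lem}

\begin{lem}\label{nomap}
There exists $D$, depending only on $G$ and the choices made above, with the following property. Let $H<G$ be a finite index subgroup such that $\mathcal L_U$ is $D$-separated for every component $U$ of $T\setminus Hv$. Then every boundary-preserving map $p:H_v\to H$ is an isomorphism onto a conjugate of $H_v$ in $H$.
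\end{lem}

\begin{proof}[Proof of Theorem \ref{proto}]
Choose one surface vertex $v$ in each $G$-orbit. Let $N_v$ be given by Lemma \ref{sep}, for the number $D$ of Lemma \ref{nomap}. Let $G_0<G$ be a subgroup of finite index, normal in the original group, and contained in every $N_v$.

Let $H<G_0$ have finite index, and let $r$ be a weak preretraction of $H$. It is a conjugation on each non-surface vertex stabilizer, hence on each edge stabilizer by (J1). So its restriction to a surface vertex stabilizer $H_{gv}$ is boundary-preserving. Applying the lemmas to $g^{-1}Hg<N_v$, we see that $r$ maps $H_{gv}$ isomorphically onto a conjugate. By Proposition \ref{known}(1), $r$ is an automorphism. Thus $H$ is a strong prototype. The last assertion of the theorem follows from Corollary \ref{factors}.
\end{proof}

We turn to the lemmas. Let $\overline Q=\bigcap_N NQ$, where $N$ runs over the normal subgroups of finite index of $G$. Note that $\overline Q\subset HQ$ for every finite index subgroup $H$, normal or not. We do not assume that $Q$ is separable, so $\overline Q$ might be larger than $Q$. The following lemma shows that roots of boundary elements are the only possible cause.

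\begin{lem}\label{closure}
Let $x\in\overline Q\setminus Q$, and suppose that the first edge of the segment $[v,xv]$ is $e_i$. Then its second edge is $ye_i$ for some $y\in\overline Q\cap\grp{z_i}$.
\end{lem}

\begin{proof}
Let $N$ be a normal subgroup of finite index. For $n\in N$, let $\pi(n)\in\Z/2\Z$ be the number of edges of $[v,nv]$ in the orbit $Ne_i$, counted modulo $2$. This defines a homomorphism, because $[v,nn'v]=[v,nv]+n[v,n'v]$ as chains modulo $2$. Since $x\in\overline Q$, we have $xv=nv$ for some $n\in\ker\pi$. So $[v,xv]$ contains an even number of edges of $Ne_i$, hence one besides $e_i$.

The segment has finitely many edges, and the family of subgroups $N$ is closed under finite intersections. So some edge $e\ne e_i$ of the segment belongs to $Ne_i$ for every $N$. Write $e=ye_i$. Then $y\in N\grp{c_i}$ for every $N$. This shows that $y\in\overline Q$, and that $[y,c_i]$ lies in every $N$. By residual finiteness, $y$ commutes with $c_i$, so $c_i$ fixes both $e_i$ and $e$. By (J2), these edges have the same cyclic endpoint. Thus $e$ is the second edge of the segment. Moreover $y$ fixes this endpoint, so $y\in\grp{z_i}$.
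\end{proof}

\begin{proof}[Proof of Lemma \ref{sep}]
Let $M$ be such that, for each $i$, every element of $\grp{z_i}$ is within distance $M$ of $\grp{c_i}$. Balls in $G$ are finite, so there is a normal subgroup of finite index $N$ such that
\begin{equation}\label{ball}
x\in NQ\ \text{ and }\ d(1,x)\le D+2M\quad\Longrightarrow\quad x\in\overline Q.
\end{equation}
Let $H<N$ have finite index. Let $e\ne e'$ be frontier edges of a component $U$, with $\ell(e)$ and $\ell(e')$ at distance at most $D$. We must show that $\ell(e)=\ell(e')$.

Write $e=ge_i$ and $e'=g'e_j$. Multiplying $g$ and $g'$ on the right by powers of $c_i$ and $c_j$, we may assume that $x=g^{-1}g'$ satisfies $d(1,x)\le D+2M$. The vertices $gv$ and $g'v$ are in $Hv$, so $g'v=hgv$ for some $h\in H$. Then $x\in(g^{-1}hg)Q\subset NQ$, and \eqref{ball} gives $x\in\overline Q$.

Follow $e$, then the segment in $U$ between the cyclic endpoints of $e$ and $e'$, then $e'$. This path has no backtracking, so it is the segment $[gv,g'v]$. In particular $x\notin Q$, and no interior vertex of this segment is in $Hv$.

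By Lemma \ref{closure}, the second edge of $[gv,g'v]$ is $gye_i$ with $y\in\overline Q\cap\grp{z_i}$. Since $y\in(g^{-1}Hg)Q$, its endpoint $gyv$ belongs to $Hgv=Hv$. So the segment ends there, and $e'=gye_i$. We conclude that $\ell(e')=(i,gy\grp{z_i})=\ell(e)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nomap}]
Let $D$ be given by Proposition \ref{tube} for $\eps=1/(7|\chi(\Sigma)|)$. Let $H$ be as in the statement. We have $H_v=\pi_1(\Sigma')$, where $\Sigma'$ is a covering of $\Sigma$ of some finite degree $k$, and we give $\Sigma'$ the lifted orientation. Each oriented boundary component $C$ of $\Sigma'$ is represented by a $Q$-conjugate of some $c_i^{n_C}$ with $n_C\ge1$, and $\sum_Cn_C=kb\ge k$.

Suppose that $p:H_v\to H$ is boundary-preserving and is not an isomorphism onto a conjugate. Cut $\Sigma'$ along a maximal family of pinched curves. Let $S$ be a resulting component, of genus $g_S$, and let $C_1,\dots,C_m$ be the components of $\partial\Sigma'$ that it contains. By Proposition \ref{known}(2), the group $B=p(\pi_1(S))$ preserves a component $U$ of $T\setminus Hv$. It therefore preserves $\mathcal L_U$, and Proposition \ref{tube} provides a quasimorphism $\phi:B\to\R$.

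The surface $S$ is orientable, and $p$ kills its boundary components other than the $C_j$. So there are elements $\gamma_j\in\pi_1(S)$, representing the oriented curves $C_j$, such that $p(\gamma_1)\cdots p(\gamma_m)$ is a product of $g_S$ commutators in $B$.

Fix $j$. Since $p$ is boundary-preserving, we have $p(\gamma_j)=u\,c_i^{n_{C_j}}u^{-1}$ for some $i$ and some $u\in HQ$. This element fixes the edge $ue_i$, which is a frontier edge of some component $U'$ of $T\setminus Hv$. We claim that $U'=U$. Otherwise $p(\gamma_j)$ preserves two distinct components. It then fixes the segment joining them in the tree obtained by collapsing all edges with no endpoint in $Hv$. So it fixes two distinct edges of $T$ at a vertex of $Hv$, contradicting (J2).

Thus $(i,u\grp{z_i})\in\mathcal L_U$. As $c_i$ is a positive power of $z_i$, we get $\phi(p(\gamma_j))\ge n_{C_j}/2$. Inequality \eqref{comm} now yields
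\[\frac12\sum_{j=1}^m n_{C_j}\le(2g_S+m)\,\eps.\]
We add these inequalities over all components $S$. The genera $g_S$ add up to at most the genus $g'$ of $\Sigma'$, and the numbers $m$ add up to the number $b'$ of components of $\partial\Sigma'$. Since $2g'+b'=2-\chi(\Sigma')=2+k|\chi(\Sigma)|$, we obtain
\[\frac k2\le\bigl(2+k|\chi(\Sigma)|\bigr)\eps\le3k|\chi(\Sigma)|\,\eps=\frac{3k}7,\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BG} J. Barge, \'E. Ghys, Surfaces et cohomologie born\'ee, \emph{Invent. Math.} 92 (1988).

\bibitem{BF} M. Bestvina, M. Feighn, A combination theorem for negatively curved groups, \emph{J. Differential Geom.} 35 (1992).

\bibitem{BC} J. Birman, D. Chillingworth, On the homeotopy group of a non-orientable surface, \emph{Proc. Cambridge Philos. Soc.} 71 (1972).

\bibitem{Bow} B. Bowditch, Cut points and canonical splittings of hyperbolic groups, \emph{Acta Math.} 180 (1998).

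\bibitem{Cal} D. Calegari, Length and stable length, \emph{Geom. Funct. Anal.} 18 (2008).

\bibitem{GLS} V. Guirardel, G. Levitt, R. Sklinos, Elementary equivalence vs.\ commensurability for hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 371 (2019). Statements are numbered as in arXiv:1701.08853v1.

\bibitem{Towers} V. Guirardel, G. Levitt, R. Sklinos, Towers and the first-order theory of hyperbolic groups, arXiv:2007.14148.

\bibitem{GuLa} R. Gupta, N. Lazarovich, Finite index rigidity of free-by-cyclic groups, arXiv:2610.11383.

\bibitem{HW} F. Haglund, D. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008).

\bibitem{Hill} M. Hill, Strong accessibility for hyperbolic groups, arXiv:2103.01067.

\bibitem{KW} I. Kapovich, D. Wise, The equivalence of some residual properties of word-hyperbolic groups, \emph{J. Algebra} 223 (2000).

\bibitem{KM} O. Kharlampovich, A. Myasnikov, Elementary theory of free non-abelian groups, \emph{J. Algebra} 302 (2006).

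\bibitem{Laz} N. Lazarovich, Finite index rigidity of hyperbolic groups, arXiv:2302.04484.

\bibitem{LT} L. Louder, N. Touikan, Strong accessibility for finitely presented groups, \emph{Geom. Topol.} 21 (2017).

\bibitem{Lyn} R. Lyndon, The equation $a^2b^2=c^2$ in free groups, \emph{Michigan Math. J.} 6 (1959).

\bibitem{Min} I. Mineyev, Straightening and bounded cohomology of hyperbolic groups, \emph{Geom. Funct. Anal.} 11 (2001).

\bibitem{OAI} OpenAI, A torsion-free hyperbolic group that is not residually finite, preprint (2026), \url{github.com/openai/math}.

\bibitem{Perin} C. Perin, Elementary embeddings in torsion-free hyperbolic groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011).

\bibitem{RS} E. Rips, Z. Sela, Structure and rigidity in hyperbolic groups I, \emph{Geom. Funct. Anal.} 4 (1994).

\bibitem{ST} H. Sandhu, A. Thom, An example of a non-sofic hyperbolic group, arXiv:2610.24836.

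\bibitem{Sela97} Z. Sela, Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank 1 Lie groups II, \emph{Geom. Funct. Anal.} 7 (1997).

\bibitem{Sela1} Z. Sela, Diophantine geometry over groups I: Makanin--Razborov diagrams, \emph{Publ. Math. IH\'ES} 93 (2001).

\bibitem{Sela6} Z. Sela, Diophantine geometry over groups VI: the elementary theory of a free group, \emph{Geom. Funct. Anal.} 16 (2006).

\bibitem{Sela7} Z. Sela, Diophantine geometry over groups VII: the elementary theory of a hyperbolic group, \emph{Proc. London Math. Soc.} 99 (2009).

\bibitem{Syk} M. Sykiotis, Complexity volumes of splittable groups, \emph{J. Algebra} 503 (2018).

\bibitem{Wise} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
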